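\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\pD}{\partial D}

\begin{document}

\title{The exact observation time in the enclosure method using a single point on the graph of the response operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ikehata's enclosure method recovers the distance from an exterior ball to a sound-hard obstacle inside a body from one boundary measurement of a wave, provided the measurement lasts long enough. We determine how long it must last. The threshold is the time at which a ray reflected straight back from a nearest point of the obstacle first reaches the surface of the body. For $C^2$ obstacles we obtain a necessary and sufficient condition, including the endpoint, whenever these rays do not graze the surface, and thus for every convex body. An example shows that the hypothesis on grazing cannot be dropped. For almost every position of the ball the same threshold holds with no regularity of the obstacle. We also find the time at which the same measurement, processed by any method, begins to determine the distance locally.

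\medskip
\noindent AMS: 35R30, 35L05

\noindent KEY WORDS: enclosure method, inverse obstacle problem, wave equation, observation time, probe method.
\end{abstract}

\section{Introduction}

In \cite{IV} Ikehata gave a formula that extracts the distance to an unknown obstacle from one pair of Neumann and Dirichlet data on a finite time interval. The purpose of this paper is to replace his sufficient condition on the length of the interval with the exact one. We begin with the setting of \cite{IV}.

Let $\Omega\subset\R^3$ be a bounded domain with $C^2$ boundary. An \emph{obstacle} is a nonempty open set $D$ with $\overline D\subset\Omega$. Put $M=\Omega\setminus\overline D$. We call $D$ \emph{regular} if $\pD$ is $C^2$ and $M$ is connected. The outer unit normals of $\Omega$ and $D$ are both written $\nu$. Fix an open ball $B$ with center $p$ and radius $\eta$ such that $\overline B\cap\overline\Omega=\emptyset$, and set
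$$r(x)=|x-p|,\qquad \rho=r-\eta,\qquad d=\dist(D,B)=\min_{\overline D}\rho .$$
Write $\Box=\partial_t^2-\Delta$. Let $v$ solve $\Box v=0$ in $\R^3\times\,]0,\infty[$ with $v=0$ and $\partial_tv=(\eta-r)_+$ at $t=0$. Let $u$ solve
\begin{equation}\label{ibvp}
\left\{\begin{array}{ll}
\Box u=0&\text{in }M\times\,]0,\infty[,\\
u=\partial_tu=0&\text{in $M$ at }t=0,\\
\partial_\nu u=0&\text{on }\pD\times\,]0,\infty[,\\
\partial_\nu u=\partial_\nu v&\text{on }\pO\times\,]0,\infty[.
\end{array}\right.
\end{equation}
For regular $D$ the solution is constructed in \cite{IV}, and it is of class $C^j$ in $t$ with values in $H^{2-j}(M)$ for $j=0,1,2$. For general $D$ we define the Neumann Laplacian by its form on $H^1(M)$. The same construction then gives a weak solution with this regularity for $j=1,2$.

The \emph{data} are the values of $u$ on $\pO\times\,]0,T[$. Ikehata's indicator function is
\begin{equation}\label{ind}
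I(\tau)=\int_{\pO}(w-w^0)\,\partial_\nu w^0\,dS,\qquad
w=\int_0^Te^{-\tau t}u\,dt,\quad w^0=\int_0^Te^{-\tau t}v\,dt .
\end{equation}
Theorem 1.1 of \cite{IV} states that
\begin{equation}\label{E}
I(\tau)>0\ \text{ for all large $\tau$,}\qquad \lim_{\tau\to\infty}\frac1\tau\log I(\tau)=-2d,
\end{equation}
provided $D$ is regular and
\begin{equation}\label{old}
T>2d-\dist(\Omega,B).
\end{equation}
It also gives the limit of $e^{\tau T}I(\tau)$ when $T\ne2d$.

\medskip
\noindent{\bf Problem.} For exactly which $T$ is \eqref{E} true? For which $T$ can $d$ be found from the data at all?
\medskip

Let $\Lambda=\{q\in\pD\mid\rho(q)=d\}$ be the set of nearest points. A point $z\in\pO$ is a \emph{return point} if, for some $q\in\Lambda$, it lies on the segment $[q,p]$ and $[q,z]\subset\overline\Omega$. The echo from $q$ reaches $z$ at time $d+|q-z|=2d-\rho(z)$. The return points form a nonempty compact set $\Gamma$. Define
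$$T_-=\min_{\Gamma}\,(2d-\rho),\qquad T_+=\max_{\Gamma}\,(2d-\rho),\qquad
\ell(x)=\min_{y\in\overline D}\,\{\rho(y)+|y-x|\}.$$
The \emph{non-grazing condition} is
\begin{equation}\label{NG}
(z-p)\cdot\nu(z)\neq0\quad\text{for all }z\in\Gamma.
\end{equation}
It holds for all $D$ and $B$ if $\Omega$ is convex. Our main result is the following.

\begin{theorem}\label{T1}
Let $D$ be regular and assume \eqref{NG}. Then \eqref{E} holds if and only if
\begin{equation}\label{iff}
\Gamma\cap\overline{\{z\in\pO\mid\ell(z)<T\}}\neq\emptyset .
\end{equation}
In particular, \eqref{E} holds for every $T>T_-$ and fails for every $T<T_-$. For $T>T_-$ there are $c,C>0$ such that $c\tau^{-6}\le e^{2\tau d}I(\tau)\le C\tau^{-5}$ for large $\tau$.
\end{theorem}

The set $\Lambda$ may be infinite, and nothing is assumed about the curvatures of $\pD$. The next result needs neither \eqref{NG} nor any regularity of $D$.

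\begin{theorem}\label{T2}
Let $D$ be an arbitrary obstacle.

{\rm(i)} If $T>T_+$, then \eqref{E} holds. If $T<T_-$, then $I(\tau)=O(e^{-\tau(2d+c)})$ for some $c>0$, so \eqref{E} fails.

{\rm(ii)} For almost every $p\in\R^3\setminus\overline\Omega$ we have $T_-=T_+$.

{\rm(iii)} As $\tau\to\infty$, the function $e^{\tau T}I(\tau)$ tends to $\infty$ if $T>2d$ and to $0$ if $T\le2d$.
\end{theorem}

We have
$$\min_{\pO}\ell\le T_-\le T_+\le 2d-\dist(\Omega,B).$$
The last inequality is strict unless some return point is a point of $\pO$ nearest to $p$. Thus Theorem \ref{T2} contains the theorem of \cite{IV}. It also settles the case $T=2d$, for which \cite{IV} has the bound $e^{\tau T}I(\tau)=O(\tau^4)$. The number $\min_{\pO}\ell$ is the first arrival time with which \eqref{old} is compared in \cite{I,IV}. It is strictly less than $T_-$ unless some returning ray is normal to $\pO$. So in general it is not enough to wait for the first echo.

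One would like to remove \eqref{NG} from Theorem \ref{T1}. This is impossible.

\begin{proposition}\label{P1}
There exist $\Omega$, $B$, a regular obstacle $D$, a time $T>T_-$ and a sequence $\tau_n\to\infty$ such that $I(\tau_n)<0$.
\end{proposition}

We turn to the second question. For regular $D$ let $b(x)$ be the infimum of the lengths of the paths in $\overline M$ from $\pO$ to $x$. Call $x\in\overline\Omega$ \emph{illuminated} if $[p,x]\cap\overline D=\emptyset$. For $q\in\Lambda$ define $b_*(q)$ in the same way as $b(q)$, using only paths all of whose points other than $q$ are illuminated. Put
$$T_*=d+\min_\Lambda b_*,\qquad T_c=d+\max_\Lambda b .$$

\begin{theorem}\label{T3}
Let $D$ be regular. Condition \eqref{NG} is not assumed.

{\rm(i)} If $T>T_-$, then
$$\lim_{\tau\to\infty}\frac1\tau\log\int_0^T\!\!\int_{\pO}|u-v|\,e^{-\tau(t+\rho)}\,dS\,dt=-2d .$$

{\rm(ii)} If $T>T_*$, then $d$ is given by formula \eqref{probe} below, which involves only $\Omega$, $B$, $T$ and the data.

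{\rm(iii)} If $T>T_c$, then a single variant of \eqref{probe} recovers $\dist(D',B)$ from the data of $D'$, for all regular $D'$ sufficiently close to $D$ in the Hausdorff distance. If $T<T_c$, then there are regular $D'$ arbitrarily close to $D$ which have the same data as $D$ and satisfy $\dist(D',B)<d$.
\end{theorem}

Clearly $T_*\le T_-$. Suppose that $\Lambda=\{q\}$, as is the case for almost every $p$, and that a shortest path from $\pO$ to $q$ is illuminated. Then $T_*=T_c$, and no method can improve on the threshold in (ii).

\subsection{Comparison with previous results in the time domain}

Condition \eqref{old} goes back to the exterior problem in \cite{I}. For receivers in a small ball in an exterior domain, the natural travel time is known to suffice: see \cite{II} for back-scattering data and \cite{III} for bistatic data. The lower bound in \cite{III} uses the maximum principle and is specific to sound-soft obstacles. Leading terms of back-scattering indicator functions are obtained under additional smoothness in \cite{Ih,KK}. The sequels \cite{V,VI} of \cite{IV} use other inputs to extract other quantities, and \cite{S} surveys the subject. We know of no earlier result that lowers \eqref{old} for the function \eqref{ind}.

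The energy identity in Section 2.2 is Ikehata's decomposition \cite[Proposition 2.1]{IV} with $T=\infty$. It controls only the integral over all of $\pO$, so it gives no sign when some of the echoes have not yet returned. For Theorem \ref{T1} we prove instead that the reflected wave is positive, pointwise, just behind its front. The approximation used is the classical one of geometrical optics. The work lies in the error estimate for boundaries that are only $C^2$.

Isakov \cite{Is} proved uniqueness of a whole Neumann obstacle from one measurement with a sharp finite observation time, and Oksanen \cite{O} treats obstacles by the boundary control method, using the response operator. Theorem \ref{T3} concerns the time needed for the one number $d$. Its needles and Runge approximation come from Ikehata's probe method (see \cite{S}). Locating a boundary from the arrival time of a continued wave is the idea of the time-domain probe method of Burkard and Potthast \cite{BP}. Heat kernel bounds, which we need for Proposition \ref{P1}, were used in the enclosure method in \cite{Ih}.

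\section{Proof of the theorems}

Put $U=u-v$, and $U=0$ for $t<0$. The letters $c,C$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$. A function of $\tau$ is \emph{negligible} if it is $O(e^{-\tau(2d+c)})$ for some $c$.

\subsection{The support of the scattered wave}

Since $v$ is radial, d'Alembert's formula gives, outside $B$,
\begin{equation}\label{v}
v=\frac{g(t-\rho)}{r},\qquad g(s)=\frac12\int_{|s-\eta|}^\eta\xi(\eta-\xi)\,d\xi\quad(0\le s\le2\eta),
\end{equation}
with $g=0$ elsewhere. Thus $g\in C^{1,1}(\R)$ and $g'(s)=s(\eta-s)/2$ on $[0,\eta]$. The Laplace transform of $v$ over $]0,\infty[$ is $v_0=\hat g(\tau)e^{-\tau\rho}/r$, where $\hat g(\tau)\sim\eta/(2\tau^3)$. For $\tau\ge1$ we have on $\pO$
\begin{equation}\label{w0}
|\partial_\nu w^0|+|\partial_\nu v_0|\le C\tau^{-2}e^{-\tau\rho},\qquad
|\partial_\nu w^0-\partial_\nu v_0|\le Ce^{-\tau\max(T,\rho)}.
\end{equation}

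Let $d_\Omega$ be the path distance in $\overline\Omega$, and let $\ell_\Omega(x)=\min_{y\in\overline D}\{\rho(y)+d_\Omega(y,x)\}$. Then $\ell_\Omega\ge\ell\ge\rho$, with equality on $\overline D$. For $x\notin D$ the minima defining $\ell$ and $\ell_\Omega$ are attained on $\pD$, because $y$ may be replaced by the last point of the path that lies in $\overline D$. The inequalities
$$\rho(y)+d_\Omega(y,x)+\rho(x)\ge\rho(y)+|y-x|+\rho(x)\ge2\rho(y)\ge2d$$
and their cases of equality show that
\begin{equation}\label{Gamma}
\ell_\Omega+\rho\ge\ell+\rho\ge2d,\qquad \Gamma=\{z\in\pO\mid\ell_\Omega(z)+\rho(z)=2d\}.
\end{equation}
In particular $\ell=\ell_\Omega=2d-\rho$ on $\Gamma$.

\begin{lemma}\label{speed}
For every obstacle, $U(x,t)=0$ when $t<\ell_\Omega(x)$.
\end{lemma}

\begin{proof}
Let $\theta=\ell_\Omega-\epsilon$ with $\epsilon>0$. Choose $\zeta\in C_0^\infty(\Omega)$ equal to $1$ near $\overline D$ and supported where $\theta<\rho$. Then $Z=u-(1-\zeta)v$ has zero Neumann and initial data, and $\Box Z=0$ for $t<\theta$. Multiplication by a Lipschitz function preserves $H^1(M)$, so we may test the equation with $e^{k(\theta-t)}Z_t$, $k>0$. Since $|\nabla\theta|\le1$, this gives
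$$\frac12\frac d{dt}\int_Me^{k(\theta-t)}(Z_t^2+|\nabla Z|^2)\,dx\le\int_Me^{k(\theta-t)}Z_t\,\Box Z\,dx .$$
The right-hand side stays bounded as $k\to\infty$. Hence $Z=0$ for $t<\theta$, and the same is true of $U=Z-\zeta v$. Now let $\epsilon\to0$.
\end{proof}

The input vanishes for large $t$, so $\|U(t)\|_{H^1(M)}\le C(1+t)$, and $e^{-t}U$ is integrable on $\pO\times\,]0,\infty[$. Consequently, for a measurable subset $\Sigma$ of this set and $\tau\ge1$,
\begin{equation}\label{lap}
\int_\Sigma|U|e^{-\tau\phi}\,dS\,dt\le Ce^{-\tau m}
\quad\text{if $\phi\ge\max(t,m)$ on $\Sigma\cap\{t\ge\ell_\Omega\}$}.
\end{equation}

\begin{lemma}\label{trunc}
Let $S\subset\pO$ be closed, and let $I_S$ be the integral \eqref{ind} taken over $S$.

{\rm(a)} We have $I_S=O(\tau^{-2}e^{-2\tau d})$.

{\rm(b)} If $2d-\rho>T$ on $S\cap\Gamma$, then $I_S$ is negligible.

{\rm(c)} If $2d-\rho<T$ on $S\cap\Gamma$, then $I_S-\int_S\hat U\,\partial_\nu v_0\,dS$ is negligible, where $\hat U=\int_0^\infty e^{-\tau t}U\,dt$.
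\end{lemma}

\begin{proof}
Part (a) follows from \eqref{w0}, \eqref{Gamma} and \eqref{lap} with $\phi=t+\rho$. In (b) the compact set $\{z\in S\mid\ell_\Omega(z)\le T\}$ misses $\Gamma$, so we can take $m>2d$. In (c), by \eqref{w0}, the difference is bounded by two integrals of the form \eqref{lap}. One has $\phi=t+\rho$ and $t\ge T$. The other has $\phi=t+\max(T,\rho)$. In both, $t\ge\ell_\Omega$ implies $\phi\ge\max(T,\ell_\Omega)+\rho$. This continuous function is greater than $2d$ on $S$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Write $a_X(\phi,\psi)=\int_X(\nabla\phi\cdot\nabla\psi+\tau^2\phi\psi)\,dx$. The weak form of \eqref{ibvp} gives
$$a_M(v_0+\hat U,\psi)=\int_{\pO}\psi\,\partial_\nu v_0\,dS\qquad(\psi\in H^1(M)).$$
For $\psi=v_0$ the right-hand side equals $a_\Omega(v_0,v_0)$, and hence $a_M(\hat U,v_0)=a_{\overline D}(v_0,v_0)$. Taking $\psi=\hat U$, we obtain
$$\int_{\pO}\hat U\,\partial_\nu v_0\,dS=a_{\overline D}(v_0,v_0)+a_M(\hat U,\hat U).$$
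For each $\epsilon>0$ the set $D$ contains a ball on which $\rho<d+\epsilon$. So the last expression is at least $c_\epsilon\tau^{-4}e^{-2\tau(d+\epsilon)}$ for large $\tau$. Lemma \ref{trunc} with $S=\pO$ now proves (i). Part (iii) follows from (i) if $T>2d$, and from Lemma \ref{trunc}(a) if $T\le2d$.

We prove (ii). The function $\dist(\cdot,D)$ is differentiable at almost every $p$, and for such $p$ the set $\Lambda$ is one point $q$. If $[q,p]$ is nowhere tangent to $\pO$, then $\Gamma$ is also one point. It therefore suffices to show, for each small $\delta>0$, that the following set is null: the set of $p$ with $|p|\le1/\delta$ and $\dist(p,\Omega)\ge2\delta$ for which a shortest segment from $\overline D$ to $p$ is tangent to $\pO$ at some point $z$. We may assume $2\delta<\dist(D,\pO)$.

We use an inequality familiar from optimal transport. Let $x,x'$ lie on two shortest segments issuing from $\overline D$, at distance at least $\delta$ from their ends, and let $e,e'$ be the unit directions. Comparing the values of $\dist(\cdot,D)$ at $x\pm\delta e$ and $x'\mp\delta e'$ gives
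$$|x-x'+\delta(e+e')|+|x'-x+\delta(e+e')|\ge4\delta .$$
The parallelogram law then yields
\begin{equation}\label{dir}
|e-e'|\le|x-x'|/\delta .
\end{equation}
Cover $\pO$ by $O(h^{-2})$ balls of radius $h$. In a ball containing points of tangency fix one of them, $z_0$, with direction $e_0$. Any other one, $z$, has direction $e=e_0+O(h)$ by \eqref{dir}. Thus $e\cdot\nu(z_0)=O(h)$, and also $(z-z_0)\cdot\nu(z_0)=O(h^2)$. Its segment therefore crosses the plane through $z_0$ orthogonal to $e_0$ in a fixed rectangle of size $O(h)\times O(h^2)$. Cover the rectangle by $O(h^{-1})$ squares of side $h^2$. By \eqref{dir}, the segments through one square lie in a tube of volume $O(h^4)$. The total volume is $O(h)$, and we let $h\to0$. \qed

\subsection{Positivity of the reflected front}

In this subsection and the next, $D$ is regular and \eqref{NG} holds. Let $z_0\in\Gamma$ be a return point of $q\in\Lambda$. Then $[q,z_0]$ meets $\pO$ only at $z_0$, since an earlier contact would be a grazing return point. Also $\partial_\nu\rho(z_0)<0$.

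\begin{proposition}\label{front}
For $z\in\pO$ near $z_0$ and small $\sigma>0$ we have, uniformly,
$$U(z,\ell(z)+\sigma)\asymp\sigma^2 .$$
Moreover, $\ell$ is $C^2$ near $z_0$.
\end{proposition}

\begin{proof}
Put $t=\ell(z)+\sigma$ and $R(x)=|x-z|$. In this proof the time variable is $s$, and $[Z](x)=Z(x,t-R(x))$.

\emph{Step 1. Geometry.} Let $\varphi_z=\rho+R$ on $\pD$. We have
$$\varphi_{z_0}(y)-\ell(z_0)=2(\rho(y)-d)+\bigl(|y-z_0|+|z_0-p|-|y-p|\bigr).$$
Both terms are nonnegative, and they vanish together only at $q$. Near $q$ the second is at least $c|y-q|^2$, because $\pD$ is orthogonal to $[q,p]$ at $q$. Thus $q$ is the unique minimum point of $\varphi_{z_0}$, and it is nondegenerate. By the implicit function theorem, for $z\in\R^3$ near $z_0$ the minimum point $y(z)$ of $\varphi_z$ is unique and is $C^1$ in $z$, and
\begin{equation}\label{quad}
\varphi_z(y)-\ell(z)\asymp|y-y(z)|^2\qquad(y\in\pD).
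\end{equation}
Since $\nabla\ell(z)=(z-y(z))/|z-y(z)|$, the function $\ell$ is $C^2$ near $z_0$.

Set
$$K=\{x\in\overline M\mid\ell(x)+R(x)\le t\},\qquad P=K\cap\pD,\qquad Q=K\cap\pO .$$
By compactness, $K$ lies in any given neighbourhood of $[q,z_0]$ once $(z,\sigma)$ is close to $(z_0,0)$. We have $P=\{\varphi_z\le t\}$. By \eqref{quad}, $P$ has diameter $O(\sigma^{1/2})$ and area $O(\sigma)$. The unit vector $\nabla\ell(z_0)$ is not tangent to $\pO$, so $|\ell(x)-\ell(z)|\le(1-c)R(x)$ on $Q$. It follows that $R\le C\sigma$ on $Q$.

\emph{Step 2. The reflected wave near $q$.} The field $\xi=\nabla\rho-2(\partial_\nu\rho)\nu$ on $\pD$ is $C^1$, has length one, and equals $\nu$ at $q$. Hence $x=y+\mu\xi(y)$, $y\in\pD$, defines $C^1$ coordinates near $q$, in which $\overline M$ is given by $\mu\ge0$. Put $\lambda(x)=\rho(y)+\mu$. From $\xi\cdot d\xi=0$ we get $\nabla\lambda(x)=\xi(y)$. Therefore $\lambda$ is $C^2$ and $|\nabla\lambda|=1$. Moreover $\lambda\ge\ell$ on $\overline M$, while $\lambda=\rho$ and $\partial_\nu\lambda=-\partial_\nu\rho$ on $\pD$. Fix a smooth $\zeta$ with small support, equal to $1$ near $q$, and define
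$$W(x,s)=\zeta(x)\,\frac{g(s-\lambda(x))}{\lambda(x)+\eta},\qquad E=U-W .$$
On $P$ we have $W=v$ and $\partial_\nu W=-\partial_\nu v=\partial_\nu U$. On $\pD\setminus P$ both $\partial_\nu U$ and $\partial_\nu W$ vanish for $s<t-R$. So $E$ has zero Neumann data on all of $\partial M$ for $s<t-R$. The eikonal equation gives
$$\Box E=a_1(x)g'(s-\lambda)+a_0(x)g(s-\lambda),$$
where $a_0,a_1$ are bounded and supported in $\operatorname{supp}\zeta$.

Suppose $\lambda(x)\le s\le t-R(x)$. Since $\lambda(x)+R(x)\ge\varphi_z(y)\ge\ell(z)$, we have $y\in P$ and $0\le s-\rho(y)-\mu\le\sigma$. For fixed $s$ these points $x$ fill a volume $O(\sigma^2)$. Writing $M_s=\{x\in M\mid s<t-R(x)\}$, we conclude that
\begin{equation}\label{src}
\|\Box\,\partial_s^jE(s)\|_{L^2(M_s)}\le C\sigma^{2-j}\qquad(j=0,1).
\end{equation}
The left-hand side is zero for $s<s_0:=\min_P\rho$.

\emph{Step 3. Energy on the backward cone.} The bounds from \eqref{src} to \eqref{main} use only that $g=0$ on $]-\infty,0]$ and $|g''|\le C$. To derive them we may therefore convolve $g,v,U,W$ in time with a mollifier supported in $]0,\epsilon[$, and let $\epsilon\to0$ in \eqref{main}. Thus we may assume that $U$ and $W$ are smooth in $s$ with values in $H^2(M)$.

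Let $Z=\partial_s^jE$. Given $s_1$, put $\theta=\min(t-R,s_1)$ and $Z^\theta(x)=Z(x,\theta(x))$. Integration of $Z_s\Box Z$ over $\{s<\theta(x)\}$ gives
$$\int_M\Bigl\{|\nabla Z^\theta|^2+(1-|\nabla\theta|^2)Z_s(x,\theta)^2\Bigr\}dx
=2\int_{-\infty}^{s_1}\!\int_{M_s}Z_s\,\Box Z\,dx\,ds .$$
The left-hand side dominates $\|Z_s(s_1)\|^2_{L^2(M_{s_1})}$. As $s_1$ is arbitrary, Gronwall's argument and \eqref{src} yield
$$\|\nabla Z^\theta\|_{L^2(M)}\le C\sigma^{2-j}(s_1-s_0)_+ .$$
By Lemma \ref{speed}, $Z^\theta$ vanishes outside $K$, and hence on a fixed ball in $M$. The Poincar\'e inequality and the trace theorem give the same bound for $\|Z^\theta\|_{L^4(\partial M)}$. Take first $s_1=t$. Then take $s_1=\max_P(t-R)$, for which $s_1-s_0\le\sigma+\operatorname{diam}P\le C\sigma^{1/2}$. We obtain
\begin{equation}\label{L4}
\|[\partial_s^jU]\|_{L^4(Q)}\le C\sigma^{2-j},\qquad
\|[\partial_s^jE]\|_{L^4(P)}\le C\sigma^{5/2-j}.
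\end{equation}

\emph{Step 4. Kirchhoff's formula.} Let $n$ be the outer normal of $M$. Green's representation for $\Delta-\tau^2$ at the boundary point $z$ becomes, after inversion of the Laplace transform,
$$2\pi U(z,t)=\int_{\partial M}\Bigl(\frac{[\partial_nU]}R+\frac{\partial_nR}R[U_s]+\frac{\partial_nR}{R^2}[U]\Bigr)dS .$$
The integrand vanishes outside $P\cup Q$. On $Q$ we have $|\partial_nR|\le CR$ and $R\le C\sigma$. By H\"older's inequality and \eqref{L4}, the integral over $Q$ is $O(\sigma\cdot\sigma^{3/2}+\sigma^2\cdot\sigma^{1/2})$. On $P$ we have $R\ge c$, $\partial_nU=-\partial_nv$ and $U=v+E$. The terms containing $E$ are $O(\sigma^{3/2}\cdot\sigma^{3/4})$, and those containing $g$ undifferentiated are $O(\sigma^3)$. Hence
\begin{equation}\label{main}
2\pi U(z,t)=\int_P\frac{\partial_n\rho+\partial_nR}{rR}\,g'(t-\varphi_z)\,dS+O(\sigma^{9/4}).
\end{equation}
On $P$ both $\partial_n\rho$ and $\partial_nR$ are close to $1$, and the function $g$ of \eqref{v} satisfies $g'(t-\varphi_z)\asymp t-\varphi_z$. By \eqref{quad} the integral is comparable to $\sigma^2$.
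\end{proof}

\subsection{Proof of Theorem \ref{T1}}

On $\Gamma$ we have $\partial_\nu\rho<0$ and $\ell-\rho=2(d-\rho)>0$. Since $\Gamma$ is compact, it has an open neighbourhood $N$ in $\pO$ on which $\partial_\nu\rho\le-c$ and $\ell-\rho\ge c$, and on which Proposition \ref{front} holds uniformly for $0<\sigma\le\sigma_0$. In
$$I(\tau)=\int_{\pO}\int_0^Te^{-\tau t}U\,\partial_\nu w^0\,dt\,dS$$
the parts where $z\notin N$ or $t>\ell(z)+\sigma_0$ are negligible, by \eqref{w0}--\eqref{lap}. Call the remaining part $I_0$. Only points with $\ell(z)<T$ contribute to it. At these points $T-\rho\ge c$, so \eqref{w0} gives $\partial_\nu w^0\asymp\tau^{-2}e^{-\tau\rho}$. Therefore, for large $\tau$,
\begin{equation}\label{I0}
I_0(\tau)\asymp\tau^{-2}\int_{N\cap\{\ell<T\}}e^{-\tau(\ell+\rho)}
\int_0^{\min(\sigma_0,T-\ell)}\sigma^2e^{-\tau\sigma}\,d\sigma\,dS .
\end{equation}
In particular $I_0\le C\tau^{-5}e^{-2\tau d}$.

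If \eqref{iff} fails, we can choose $N$ disjoint from $\{\ell<T\}$. Then $I$ is negligible and \eqref{E} fails. If \eqref{iff} holds, then for each $\epsilon>0$ there is a nonempty open subset of $N$ on which $\ell+\rho<2d+\epsilon$ and $T-\ell$ has a positive lower bound. Thus $I_0\ge c_\epsilon\tau^{-5}e^{-\tau(2d+\epsilon)}$, and \eqref{E} follows.

Since $\min_\Gamma\ell=T_-$, condition \eqref{iff} fails for $T<T_-$ and holds for $T>T_-$. In the latter case take $z_0\in\Gamma$ with $\ell(z_0)<T$. The nonnegative function $\ell+\rho-2d$ is $C^2$ near $z_0$ and vanishes there, so it is $O(|z-z_0|^2)$. Restricting \eqref{I0} to $|z-z_0|<\tau^{-1/2}$ gives $I_0\ge c\tau^{-6}e^{-2\tau d}$. \qed

\subsection{Proof of Theorem \ref{T3}}

We need the following form of the Holmgren--John theorem.

\medskip
\noindent(H) \emph{Let $Z$ be a distribution with $\Box Z=0$ in $N\times\,]-\infty,t_0[$, where $N\subset\R^3$ is open. If $Z=0$ near $\{x\}\times\,]-\infty,t_0[$ and a path of length $l$ joins $x$ to $x'$ in $N$, then $Z=0$ near $\{x'\}\times\,]-\infty,t_0-l[$.}
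\medskip

By \cite[Theorem 8.6.8]{H}, vanishing spreads from an open convex set to a larger one if every characteristic plane that meets the larger set meets the smaller. We apply this to $\{(y,t)\mid|y-x|<\delta,\ t+|y-x|<t_0\}$ and a convex neighbourhood of its axis, and repeat along the path. Such a neighbourhood is available because all the solutions we consider vanish for $t<0$.

\begin{lemma}\label{arr}
For $x\in M$ let $a(x)$ be the supremum of those $t$ for which $U=0$ near $\{x\}\times\,]-\infty,t]$. Then $a=\ell_\Omega$.
\end{lemma}

\begin{proof}
Lemma \ref{speed} gives $a\ge\ell_\Omega$. Since $U\not\equiv0$, (H) shows that $a$ is finite and $1$-Lipschitz for the path distance of $M$. It thus extends continuously to $\overline M$, and it suffices to prove $a\le\rho$ on $\pD$. This holds wherever $\partial_\nu\rho\ne0$, since there $\partial_\nu U=-\partial_\nu v\ne0$ for small $t-\rho>0$.

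Suppose that $\max_{\pD}(a-\rho)>0$, and take a maximum point $y$ with the least value of $\rho$. Near $y$ the field $\nabla\rho$ is tangent to $\pD$. Hence a short segment from $y$ towards $p$ lies in $\pD$. Along it $\rho$ decreases at unit speed, so $a-\rho$ does not decrease. This contradicts the choice of $y$.
\end{proof}

\noindent\emph{Proof of} (i). The upper bound follows from \eqref{lap}. Take $z\in\Gamma$ with $\ell_\Omega(z)<T$. Suppose that the trace of $U$ vanishes near $(z,\ell_\Omega(z))$. Since $\partial_\nu U=0$, the extension of $U$ by zero outside $\Omega$ then solves the wave equation near $z$ for $t<\ell_\Omega(z)+\epsilon$. By (H) this contradicts Lemma \ref{arr}. So $|U|$ has a positive integral over every neighbourhood of $(z,\ell_\Omega(z))$ in $\pO\times\R$. At that point $t+\rho=2d$, which gives the lower bound.

\medskip
\noindent\emph{Proof of} (ii). A \emph{needle} is a polygonal path $\gamma$, parametrized by arc length, which starts on $\pO$ and afterwards stays in $\Omega$. Write $|\gamma|$ for its length and $x_\gamma$ for its tip.

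Let $t<T-|\gamma|$, and let $N_k$ be the $1/k$-neighbourhood of $\gamma$ in $\R^3$. Choose a smooth $\phi_k\ge0$ of integral one, supported within distance $\frac13\min(1/k,T-|\gamma|-t)$ of $(x_\gamma,t)$. There is a $\psi_k\in C_0^\infty(N_k\times\,]-\infty,T[)$ such that
$$\|\Box\psi_k-\phi_k\|_{L^2((N_k\cap\Omega)\times]0,T[)}\le1/k .$$
Indeed, let $Z$ in this $L^2$ space be orthogonal to all such $\Box\psi$. Its extension by zero solves the wave equation in $N_k\times\,]-\infty,T[$ and vanishes outside $\overline\Omega$. By (H) it vanishes on the support of $\phi_k$, which proves the claim. The choice of $\psi_k$ does not involve $D$. If $\gamma$ misses $\overline D$, Green's formula and the continuity of $U$ give
\begin{equation}\label{runge}
\lim_{k\to\infty}\int_0^T\!\!\int_{\pO}U\,\partial_\nu\psi_k\,dS\,ds=-U(x_\gamma,t).
\end{equation}

For an arbitrary needle $\gamma$, let $A(\gamma)$ be the supremum of those $t'<T-|\gamma|$ with the following property: the limit on the left of \eqref{runge} exists and is zero for all $t\le t'$ and for all needles obtained by adding a sufficiently short segment to $\gamma$. This number is computed from the data. By Lemma \ref{arr},
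\begin{equation}\label{A}
A(\gamma)=\min\{\ell_\Omega(x_\gamma),\,T-|\gamma|\}\qquad\text{if $\gamma$ misses $\overline D$.}
\end{equation}
Call $\gamma$ \emph{clear} if
\begin{equation}\label{clear}
\inf_{0<s\le|\gamma|}\bigl\{A(\gamma|_{[0,s]})-\rho(\gamma(s))\bigr\}>0 .
\end{equation}
A clear needle misses $\overline D$. For $\ell_\Omega-\rho$ tends to zero as $\gamma(s)$ approaches a first point of contact, and then \eqref{A} contradicts \eqref{clear}. We claim that for $T>T_*$
\begin{equation}\label{probe}
2d=\inf\bigl\{A(\gamma)+\rho(x_\gamma)\ \big|\ \gamma\text{ is clear and }A(\gamma)<T-|\gamma|\bigr\}.
\end{equation}
By \eqref{A} and \eqref{Gamma}, each number on the right is at least $2d$. Conversely, take an illuminated path of length less than $T-d$ from $\pO$ to some $q\in\Lambda$. Stop it just before $q$ and approximate it by an illuminated needle $\gamma$. This is possible because the illuminated set is open in $\overline\Omega$. Then $\ell_\Omega(x_\gamma)$ and $\rho(x_\gamma)$ are as close to $d$ as we wish, and $\ell_\Omega(x_\gamma)<T-|\gamma|$. It follows that $\ell_\Omega(\gamma(s))<T-s$ for all $s$. At illuminated points $\ell_\Omega\ge\ell>\rho$. So $\gamma$ is clear by \eqref{A} and compactness, and \eqref{probe} is proved.

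\medskip
\noindent\emph{Proof of} (iii). Let $T>T_c$, and fix a small $h>0$ with $T>T_c+5h$. Cover $\Lambda$ by finitely many open balls of radius $h$ with centers $q_i\in\Lambda$. Choose needles $\gamma_i$ that miss $\overline D$, have tips $x_i=q_i+h\nu(q_i)$, and satisfy $|\gamma_i|<b(q_i)+2h$.

Let $D'$ be within Hausdorff distance $\epsilon<h$ of $D$. Put $d'=\dist(D',B)$, and let $q'$ be a point of $\overline{D'}$ nearest to $p$. If $\epsilon$ is small, all the $\gamma_i$ stay at distance greater than $2\epsilon$ from $D$, and $|q'-q_i|<h$ for some $i$. In \eqref{clear} take the infimum only over those $s$ with $\dist(\gamma(s),D)\le2\epsilon$. A needle which is clear in this sense for the data of $D'$ still misses $\overline{D'}$. Since $\rho(x_i)=d-h<d'$, the segment from $x_i$ to $q'$ is illuminated for $D'$, except at $q'$. Prolong $\gamma_i$ along it to a point close to $q'$. The resulting needle has length less than $b(q_i)+4h<T-d'$, and it is clear as in (ii). With this modification, \eqref{probe} therefore returns $2d'$.

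Now let $T<T_c$, and take $q\in\Lambda$ with $d+b(q)>T$. Put $\theta=T-b$. For small $\epsilon$ we have $\theta<\rho$ at all points of $\overline M$ within distance $\epsilon$ of $q$. Push $\pD$ outward inside this ball, to obtain a regular $D'\supset D$ containing $q$. Then $\dist(D',B)<d$. Let $u'$ be the solution for $D'$. The difference $u'-u$ solves the wave equation in $\Omega\setminus\overline{D'}$ with zero initial data. Its Neumann data are supported where $|x-q|\le\epsilon$ and $t\ge\rho(x)>\theta(x)$. Since $|\nabla\theta|\le1$, the weighted energy argument of Lemma \ref{speed} shows that $u'=u$ for $t<\theta$. On $\pO$ we have $\theta=T$, so the data coincide. \qed

\section{Conclusion}

The observation time needed by the indicator function \eqref{ind} is the return time $T_-$ of the back-scattered ray. We have proved this for all regular obstacles in the absence of grazing, and for all obstacles with almost every source. With grazing the formula can fail beyond $T_-$, although it always holds beyond $T_+$.

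The data themselves determine the distance locally once $T>T_c$, and they do not if $T<T_c$. The formulae that reach $T_*$ and $T_c$ rest on unique continuation, and we claim no stability for them. We have not treated the endpoint $T=T_c$. We also do not know whether $b_*$ can be replaced by $b$ in Theorem \ref{T3}(ii), that is, whether paths through the shadow can be used without prior information on $D$.

\section{Appendix}

Here we prove Proposition \ref{P1}. The integrand of $I$ is negative where $\pO$ recedes from a returning ray. We arrange that, for a sequence of $\tau$, most of the reflected wave passes close enough to such a part of $\pO$ to feel it, but too far from the part that gives a positive contribution.

\medskip
\noindent\emph{The configuration.} Let $p=0$, $\eta=1/16$ and $e_1=(1,0,0)$. Put
$$\kappa=10^{-4},\quad \beta=\kappa/256,\quad\alpha=(\beta/4)^{12},\quad
F(x_1)=(\tfrac12-x_1)_+^{12}+(x_1-1+\beta)_+^{12}.$$
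Let $\Omega_0$ be the ball with center $2e_1$ and radius $15/8$. Let $\Omega=\Omega_0\setminus\overline O$, where
$$O=\{x\mid x_3+F(x_1)+L(|x_2|-\alpha)_+^4+L(-x_3-\alpha)_+^4<0\}.$$
We take $L$ so large that the closure of this convex set lies in $\Omega_0\cap\{|x|<1\}$. In the $\alpha$-neighbourhood $V$ of $[0,e_1]$, the surface $\partial O$ is the graph $x_3=-F(x_1)$.

Take $\tau_0$ large, and set
$$\tau_{n+1}=\tau_n^4,\quad \delta_n=\tau_n^{-1/5},\quad
\epsilon_n=\Bigl(\frac{\kappa\log\tau_n}{\tau_n}\Bigr)^{1/2},\quad
X(y_2)=\sum_{n\ge1}\epsilon_n\chi(y_2/\delta_n).$$
Here $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ on $[-\frac12,\frac12]$, and $\chi=1$ outside $]-1,1[$. The function $X$ is $C^2$ because $\sum\epsilon_n\delta_n^{-2}<\infty$. For large $n$,
\begin{equation}\label{X}
X\ge\epsilon_n\ \text{ if }|y_2|\ge\delta_n,\qquad X\le2\epsilon_n\ \text{ if }|y_2|\le\delta_{n-1}/2 .
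\end{equation}
Let $\Lambda$ be the arc near $e_1$ given by $|y|=1$, $y_3=X(y_2)$, $|y_2|\le\delta_0$. Choose a regular obstacle $D\subset\{|y|>1\}$ whose closure meets the unit sphere exactly in $\Lambda$, and whose boundary near $\Lambda$ is
$$|y|=1+\frac4\kappa\,(y_3-X(y_2))^2+(|y_2|-\delta_0)_+^4 .$$
Let $\Pi$ be a small neighbourhood of $\Lambda$ in $\pD$, lying within distance $\alpha/2$ of $e_1$.

The return points on $\partial O$ form the segment $[\frac12e_1,(1-\beta)e_1]$. Those on $\pO_0$ satisfy $|z|<1/5$. Hence $T_-=d+\beta$. We take $T=d+4/5$.

\medskip
\noindent\emph{Reduction.} Let $\Phi(x)=e^{-\tau|x|}/(4\pi|x|)$, so that $v_0=c_\tau\Phi$ with $c_\tau\asymp\tau^{-3}e^{\tau\eta}$. Let $\partial_n$ be the outer normal derivative on $\partial M$, and let $G>0$ be the Neumann Green function of $\tau^2-\Delta$ in $M$. The Neumann heat kernel of $M$ is at most
$$Ce^tt^{-3/2}(1+|x-y|^2/t)^{3/2}e^{-|x-y|^2/4t}.$$
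This follows from the on-diagonal bound $Ce^tt^{-3/2}$ and the Davies--Gaffney estimate, by \cite[Section 4]{CS} applied to $1-\Delta$. Integrating against $e^{-\tau^2t}$, we get for large $\tau$
\begin{equation}\label{G}
G(x,y)\le C(1+\tau|x-y|)^2\,\Phi(x-y).
\end{equation}
We have $\hat U(x)=\int_{\pD}G(x,y)\partial_\nu v_0(y)\,dS_y$. Apply Lemma \ref{trunc}(b) to $\pO_0$ and Lemma \ref{trunc}(c) to $\partial O$, and use \eqref{G} to discard $\pD\setminus\Pi$. This gives
\begin{equation}\label{red}
c_\tau^{-2}I(\tau)=\int_\Pi H\,\partial_\nu\Phi\,dS+O(e^{-(2+c)\tau}),\qquad
H(y)=\int_{\partial O}G(x,y)\,\partial_n\Phi(x)\,dS_x .
\end{equation}
Write $H=H_+-H_-$ according to the sign of $\partial_n\Phi$. We shall show that, for $y\in\Pi$ and large $\tau$,
\begin{align}
e^\tau H(y)&\le C,\label{H0}\\
e^\tau H_+(y)&\le C\tau^3\bigl(e^{-\tau y_3^2/(16\beta)}+e^{-c\tau}\bigr)&&\text{if }y_3\ge0,\label{H1}\\
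e^{\tau|y|}H_-(y)&\ge c\,\tau^{-1/22}e^{-27\tau y_3^2}&&\text{if }y_3\ge\tau^{-1/2}.\label{H2}
\end{align}

\noindent\emph{Proof of \eqref{H0}.} Green's representation of $\Phi$ reads
$$H=\Phi-\int_{\pO_0}G\,\partial_n\Phi\,dS-\int_{\pD}G\,\partial_n\Phi\,dS .$$
The part of $\pO_0$ where $\partial_n\Phi<0$ stays away from $[0,y]$. By \eqref{G} it contributes $O(e^{-(1+c)\tau})$. On $\pD$ we have $|\partial_n\Phi|\le C\tau e^{-\tau}$, and \eqref{G} gives $\int_{\pD}G\,dS\le C/\tau$.

\medskip
\noindent\emph{Proof of \eqref{H1}.} On $\partial O\cap V$,
\begin{equation}\label{sign}
\partial_n\Phi=\Bigl(\tau+\frac1{|x|}\Bigr)\Phi\,\frac{x_1F'-F}{|x|\sqrt{1+F'^2}} .
\end{equation}
This is positive only for $x_1>1-\beta$. For such $x$ we have $|x-y|\le2\beta$. Since $x_3\le0$, the distance $h$ from $x$ to the line through $0$ and $y$ is at least $y_3/2$. Thus
$$|x|+|x-y|-|y|\ge\frac{h^2}{2|x-y|}\ge\frac{y_3^2}{16\beta}.$$
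On $\partial O\setminus V$ the left-hand side is at least $c$. Now use \eqref{G}.

\medskip
\noindent\emph{Proof of \eqref{H2}.} Put $s=\tau^{-1/22}/3$, $y'=y+\nu(y)/\tau$, and
$$S=\{x\in\partial O\cap V\mid\tfrac12-s\le x_1\le\tfrac12,\ |x_2-x_1y_2/y_1|\le\tau^{-1/2}\}.$$
For $x\in S$ we use the identity
$$G(x,y')=\Phi(x-y')-\int_{\partial M}G(x,x')\,\partial_n\Phi(x'-y')\,dS_{x'} .$$
The normal derivative here is nonpositive when the outer normal of $M$ at $x'$ has nonnegative inner product with $x'-y'$. This is so in three places:
\begin{itemize}
\item on $\pO_0$, by convexity;
\item on $\pD$ for $|x'-y|\le c\tau^{-1/2}$, because $\pD$ is $C^2$;
\item on $\partial O\cap V$ for $x_1'\ge\frac12-2s$, because there $F'\ge-\tau^{-1/2}/2$, and hence $y_3'+F+(y_1'-x_1')F'\ge0$.
\end{itemize}
At all other $x'\in\partial M$ we have
$$|x-x'|+|x'-y'|\ge|x-y'|+c\tau^{-1/2}.$$
Indeed, on the remaining part of $\pD$ near $y$, the angle between $x'-y'$ and $x-y'$ is bounded below. On the remaining part of $\partial O\cap V$ we have $x_1'\le x_1-s$. All other points stay away from $[x,y']$. By \eqref{G} it follows that $G(x,y')\ge\frac12\Phi(x-y')$ for large $\tau$.

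Next apply Harnack's inequality \cite[Theorem 8.20]{GT} to $G(x,\cdot)$ near $y$, after flattening $\pD$, reflecting evenly and dilating by $\tau$. The constant is independent of $\tau$, so $G(x,y)\ge ce^{-\tau|x-y|}$ for $x\in S$. On $S$ we have $h\le3y_3$, and hence $|x|+|x-y|-|y|\le3h^2\le27y_3^2$. Finally, \eqref{sign} gives
$$-\int_Se^{\tau|x|}\partial_n\Phi\,dS\ge c\tau\cdot\tau^{-1/2}s^{12}\ge c\tau^{-1/22}.$$
These three bounds prove \eqref{H2}.

\medskip
\noindent\emph{End of the proof.} Let $\tau=\tau_n$ with $n$ large, so that $\epsilon_n\ge2\tau^{-1/2}$. On $\Pi$ consider the positive measure
$$dm=\tau^{-1/2}e^\tau\partial_\nu\Phi\,dS\asymp\tau^{1/2}e^{-\tau(|y|-1)}\,dy_2\,dy_3 .$$
Its total mass is bounded. We estimate $\int_\Pi e^\tau H\,dm$ from above.

The set $\{|y_2|<\delta_n\}$ has measure $O(\tau^{-1/5})$. By \eqref{X}, the set $\{|y_2|\ge\delta_n,\ y_3<\epsilon_n/2\}$ has measure $O(\tau^{-1/2})$. On these two sets we use \eqref{H0}. On the rest of $\Pi$ we have $y_3\ge\epsilon_n/2$, and \eqref{H1} gives $e^\tau H_+=O(\tau^{-1})$. This remaining part contains the set
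$$\{\delta_n\le|y_2|\le\delta_{n-1}/2,\ |y_3-X(y_2)|\le\tau^{-1/2}\},$$
whose measure is at least $c\delta_{n-1}=c\tau^{-1/20}$. There $y_3\le3\epsilon_n$ and $|y|-1=O(1/\tau)$, so \eqref{H2} gives $e^\tau H_-\ge c\tau^{-1/22-243\kappa}$. Since $\frac1{20}+\frac1{22}+243\kappa<\frac18$, we obtain
$$\int_\Pi e^\tau H\,dm\le C\tau^{-1/5}-c\tau^{-1/8}.$$
By \eqref{red}, $I(\tau_n)<0$ for all large $n$. \qed

\end{document}
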